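\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\mn{\medskip\noindent}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}
\title{A short proof of the Liggett--Schinazi theorem\\ on phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Liggett and Schinazi, each virus type produces new types at rate $\lambda$, fitnesses are independent, and every death removes the least fit type. The probability that the same type is the fittest at times $\alpha t$ and $t$ tends to $\alpha$ for $\lambda\leq 1$ and to $0$ for $\lambda>1$. We give a short proof of this theorem. Time is cut into blocks that are equally likely to produce the fittest type, so that only the durations of the blocks need to be estimated. The strong law of large numbers and Chebyshev's inequality are enough for this, even when $\lambda=1$.
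\end{abstract}

\section{Introduction}

Influenza and HIV have very different phylogenetic trees. In the first, few types coexist and one of them prevails for a long period. In the second, many types coexist and none prevails for long. Liggett and Schinazi (2009) obtained both behaviors from one model by varying the mutation rate $\lambda>0$.

In their model the number of types is a continuous time Markov chain that starts at 1 and has transitions
\begin{align*}
n&\longrightarrow n+1\quad\text{at rate }n\lambda\quad (n\geq 1),\\
n&\longrightarrow n-1\quad\text{at rate }n\quad\ \ (n\geq 2).
\end{align*}
Every type, including the initial one, has a fitness. The fitnesses are i.i.d., uniform on $[0,1]$ and independent of the chain. A downward jump removes the least fit living type. The fittest living type is called maximal. For $s\leq t$, let $A(s,t)$ be the event that the same type is maximal at times $s$ and $t$.

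\begin{Theo}[Liggett and Schinazi]
For every $\alpha\in(0,1)$,
$$\lim_{t\to\infty}P(A(\alpha t,t))=
\begin{cases}\alpha&\text{if }\lambda\leq 1,\\ 0&\text{if }\lambda>1.\end{cases}$$
\end{Theo}

The original proof conditions on the chain and then estimates the number of types born by a given time. For $\lambda>1$ it uses recursions for the first two moments of passage times, an almost surely convergent random series and a coupling of random walks. Cox and Schinazi (2013) build on these estimates to find the limit law of the age of the maximal type. For $\lambda=1$ the proof uses convergence to a stable subordinator under a random time change, and a formula for the law of the passage time from 2 to 1. Bartoszek and Krzemi\'nski (2014) observed that this formula belongs to a different chain, the one absorbed at 0. They repaired that step with a partial differential equation, a renewal equation and a Tauberian theorem, and kept the rest of the argument.

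Two changes make all of this unnecessary. First, we do not condition on the chain when locating the maximal type. We apply symmetry directly to i.i.d.\ blocks of types, and the number of types in a block then plays no role. Second, for $\lambda\leq 1$ we end a block when the last remaining type would have died, had that been allowed. The length of a block is then exactly the extinction time of a branching process, whose law is elementary.

Reducing a maximum to i.i.d.\ cycles is a standard device for regenerative processes; see for instance Rootz\'en (1988). The monotonicity argument below and the use of truncation for $\lambda=1$ come from Liggett and Schinazi (2009). They also use symmetry, both among individual fitnesses and among the increments of the limiting subordinator. Cox and Schinazi (2013) compare the chain with the same branching process to get a tail bound for $\lambda<1$.

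\section{Proof of Theorem 1}

A type cannot be killed while it is maximal. Hence the maximal type at time $t$ is the fittest of all types seen up to time $t$, and
\begin{equation}\label{mono}
A(s,t)\subset A(s',t')\quad\text{whenever }s\leq s'\leq t'\leq t.
\end{equation}
We now define times $0=T_0<T_1<T_2<\cdots$, and call $(T_{i-1},T_i]$ the $i$th block.

If $\lambda>1$, let $T_n$ be the time of the $n$th birth.

If $\lambda\leq 1$, let $Z$ be the branching process started from one individual, in which each individual gives birth at rate $\lambda$ and dies at rate 1. Let $\tau$ be its extinction time. Two individuals have independent lines of descent, so the backward equation for $F(t)=P(\tau\leq t)$ is $F'=1-(1+\lambda)F+\lambda F^2$. For $u=1-F$ this reads $u'=-(1-\lambda)u-\lambda u^2$ with $u(0)=1$. We get the classical facts (Kendall (1948))
\begin{equation}\label{tail}
P(\tau>t)\leq e^{-(1-\lambda)t}\quad\text{if }\lambda<1,\qquad
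P(\tau>t)=\frac1{1+t}\quad\text{if }\lambda=1.
\end{equation}
The rates of $Z$ are those of our chain, except for the jump from 1 to 0. We may therefore construct the chain by running independent copies of $Z$ in succession, each one starting from 1 at the instant the previous one would jump to 0. No type is born or killed at these instants. Let $\tau_i$ be the extinction time of the $i$th copy, and let $T_n=\tau_1+\cdots+\tau_n$.

For each block, list the fitnesses of the types born in it; the list may be empty. For every $\lambda$, these lists are by construction i.i.d.\ and independent of the fitness of the initial type.

\begin{Lemma}
As $n\to\infty$, uniformly in $0\leq m\leq n$,
$$P(A(T_m,T_n))=\frac mn+o(1).$$
\end{Lemma}

\begin{proof}[Proof of Lemma 2]
Let $p_n$ be the probability that the initial type is still maximal at time $T_n$. If it is not, then the maximal type at that time was born in exactly one of the first $n$ blocks. Permuting the $n$ lists does not change their joint law, so each block has probability $(1-p_n)/n$ of being that one. Therefore
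$$P(A(T_m,T_n))=p_n+(1-p_n)\frac mn.$$
Infinitely many types are born, so almost surely some block produces a type fitter than the initial one. Thus $p_n\to0$.
\end{proof}

The next lemma says how many blocks it takes to reach time $t$.

\begin{Lemma}
For large $t$, let
$$n(t)=\begin{cases}
\lfloor t/E\tau\rfloor&\text{if }\lambda<1,\\
\lfloor e^{(\lambda-1)t}\rfloor&\text{if }\lambda>1,\\
\lfloor t/\log t\rfloor&\text{if }\lambda=1.
\end{cases}$$
Then $T_{n(t)}/t\to1$ in probability as $t\to\infty$.
\end{Lemma}

We first deduce the theorem. Set $c=1$ if $\lambda\leq1$ and $c=0$ if $\lambda>1$, and write $R_a=T_{n(at)}$. By Lemma 2, for $0<a<b$,
\begin{equation}\label{ratio}
\lim_{t\to\infty}P(A(R_a,R_b))=\lim_{t\to\infty}\frac{n(at)}{n(bt)}=c\,\frac ab.
\end{equation}
Fix $0<\epsilon<\min(\alpha,(1-\alpha)/2)$. By Lemma 3, $R_a/t\to a$ in probability for each $a>0$. So, with probability tending to 1,
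$$R_{\alpha-\epsilon}\leq\alpha t\leq R_{\alpha+\epsilon}\leq R_{1-\epsilon}\leq t\leq R_{1+\epsilon}.$$
Now \eqref{mono} and \eqref{ratio} give
$$c\,\frac{\alpha-\epsilon}{1+\epsilon}\leq\liminf_{t\to\infty}P(A(\alpha t,t))
\leq\limsup_{t\to\infty}P(A(\alpha t,t))\leq c\,\frac{\alpha+\epsilon}{1-\epsilon}.$$
Letting $\epsilon\to0$ yields Theorem 1. It remains to prove Lemma 3 in each of the three cases.

\subsection{Case $\lambda<1$}

By \eqref{tail}, $E\tau<\infty$. The strong law of large numbers gives $T_n/n\to E\tau$ a.s., and hence $T_{n(t)}/t\to1$ a.s.

\subsection{Case $\lambda>1$}

Let $J_k$ be the time of the $k$th jump of the chain and let $Y_k$ be the state after that jump, with $Y_0=1$. We can generate $Y=(Y_k)$ from i.i.d.\ steps $\xi_k=\pm1$ with $P(\xi_k=1)=\lambda/(\lambda+1)$, replacing the step by $+1$ whenever the current state is 1. Then $Y_k\geq\xi_1+\cdots+\xi_k\to\infty$ a.s., so only finitely many steps are replaced. By the strong law, $Y_k/k\to(\lambda-1)/(\lambda+1)$ a.s. The total jump rate $q_k$ out of $Y_k$ equals $(\lambda+1)Y_k$ when $Y_k\geq2$. Hence $q_k\sim(\lambda-1)k$ a.s.

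Given $Y$, the holding times are independent exponentials with rates $q_0,q_1,\ldots$. So, almost surely,
$$E(J_n\mid Y)=\sum_{k=0}^{n-1}\frac1{q_k}\sim\frac{\log n}{\lambda-1},\qquad
\operatorname{Var}(J_n\mid Y)\leq\sum_{k=0}^\infty\frac1{q_k^2}<\infty.$$
Chebyshev's inequality conditional on $Y$, followed by bounded convergence, shows that $J_n/\log n\to1/(\lambda-1)$ in probability.

The chain never goes below its starting point, so at least $n$ of its first $2n$ jumps are births. Thus $J_n\leq T_n\leq J_{2n}$, and $T_n/\log n\to1/(\lambda-1)$ in probability as well. Since $\log n(t)\sim(\lambda-1)t$, this gives $T_{n(t)}/t\to1$ in probability.

\subsection{Case $\lambda=1$}

Write $n=n(t)$ and $T'=\sum_{i=1}^n\min(\tau_i,t)$. Since $n\sim t/\log t$, it follows from \eqref{tail} that
$$P(T_n\neq T')\leq\frac n{1+t}\to0,\qquad ET'=n\log(1+t)\sim t,$$
and
$$\operatorname{Var}(T')\leq n\int_0^t\frac{2s}{1+s}\,ds\leq2nt=o(t^2).$$
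By Chebyshev's inequality $T'/t\to1$ in probability, and so $T_{n(t)}/t\to1$ in probability. This proves Lemma 3, and with it Theorem 1.\qed

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn K. Bartoszek and M. Krzemi\'nski (2014) Critical case stochastic phylogenetic tree model via the Laplace transform. Demonstratio Mathematica 47, 474--481.

\mn J. T. Cox and R. B. Schinazi (2013) A stochastic model for the evolution of the influenza virus. arXiv:1302.2362.

\mn D. G. Kendall (1948) On the generalized ``birth-and-death'' process. Annals of Mathematical Statistics 19, 1--15.

\mn T. M. Liggett and R. B. Schinazi (2009) A stochastic model for phylogenetic trees. Journal of Applied Probability 46, 601--607. arXiv:0905.2349.

\mn H. Rootz\'en (1988) Maxima and exceedances of stationary Markov chains. Advances in Applied Probability 20, 371--390.

\end{document}
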